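\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Sm}{\mathcal S}
\renewcommand{\H}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\spinc}{\operatorname{spin}^c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short computation of the spectral sets of Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruberman and Saveliev proved that the chiral Dirac operators of an Inoue surface $S_M$, taken with the Tricerri metric and the canonical spin$^c$ structure, have no spectral points in the annulus $\alpha^{-1/4}<|z|<\alpha^{1/4}$, where $\alpha>1$ is the real eigenvalue of $M$. They also found one spectral point on each boundary circle and showed that these circles contain no others. We give a short proof of their theorem, which combines the decay of Fourier coefficients along the torus fibers with one application of the product rule. The proof works for all $z\in\C^*$ at once, and shows that these two points make up the entire spectral set.
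\end{abstract}

\maketitle

\section{Introduction}

The Inoue surfaces of type $S_M$ are compact non-K\"ahler complex surfaces with $b_1=1$ and $b_2=0$; see \cite{I}. Such a surface $X$ is built from a matrix $M\in SL(3,\Z)$ having a real eigenvalue $\alpha>1$ and non-real eigenvalues $\beta$, $\bar\beta$, and it fibers over the circle with fiber a $3$-torus. The Tricerri metric on $X$ lifts to a non-product metric on the infinite cyclic cover. This makes $X$ a natural test case for the index theory on end-periodic manifolds developed by Taubes \cite{T} and by Mrowka, Ruberman, and Saveliev \cite{MRS1,MRS2}.

That theory is governed by the following spectral sets. Let $\D^{\pm}(X)$ be the chiral Dirac operators of the Tricerri metric and the canonical $\spinc$ structure, and let $f:X\to\R/\Z$ be the bundle projection; Section \ref{S:def} has the details. One calls $z\in\C^*$ a \emph{spectral point} of $\D^{\pm}(X)$ if the twisted operator
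\[
\D^{\pm}_z\;=\;z^f\circ\D^{\pm}(X)\circ z^{-f}\;=\;\D^{\pm}(X)-\ln z\cdot df,
\]
in which $df$ acts by Clifford multiplication, has a non-zero kernel. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{T:main}
The spectral set of $\D^+(X)$ is $\{\alpha^{1/4},\,\alpha^{1/4}\beta\}$, and that of $\D^-(X)$ is $\{\alpha^{-1/4},\,\alpha^{3/4}\beta\}$. In particular, neither set meets the annulus $\alpha^{-1/4}<|z|<\alpha^{1/4}$, and the spectral set of $\D^+(X)$ meets the circle $|z|=\alpha^{-1/4}$ exactly in $\alpha^{1/4}\beta$ and the circle $|z|=\alpha^{1/4}$ exactly in $\alpha^{1/4}$.
\end{theorem}

The second sentence follows from the first because $|\beta|=\alpha^{-1/2}$. It is the theorem of Ruberman and Saveliev \cite[Theorem 1.1]{RS}, announced in \cite[Section 6.4]{MRS2}. Their paper leaves the points outside the closed annulus undetermined.

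By a criterion of Taubes \cite[Lemma 4.3]{T}, an end-periodic Dirac operator is Fredholm in $L^2$ precisely when the corresponding spectral set misses the unit circle. We thus recover \cite[Corollary 1.2]{RS}.

\begin{corollary}
If $Z_\infty$ is an end-periodic $\spinc$ manifold with end modeled on $X$, then $\D^{\pm}(Z_\infty):L^2_1(Z_\infty)\to L^2(Z_\infty)$ is Fredholm.
\end{corollary}

Our proof starts in the same way as that of \cite{RS}. We pass to the Dirac--Dolbeault operator and take Fourier coefficients along the fibers, which gives a pair of ordinary differential equations for each frequency. These steps are due to Ruberman and Saveliev, and we carry them out in full below. They go on to group the frequencies into orbits of $M$, translate the problem into weighted Sobolev spaces by the Fourier--Laplace transform, and decouple the equations into two Sturm--Liouville problems. These are then treated in three cases, two by estimates that depend on the weight and one by Bessel functions.

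We replace all of this by two observations about the pair $(u,v)$ of Fourier coefficients of a solution at a non-zero frequency. First, $u$ and $v$ vanish at both ends of the real line, whatever the value of $z$, simply because the solution is smooth. Second, the derivative of $u\bar v$ is a non-zero constant times $|v|^2+e^{-t}|u|^2$. Together these force $u=v=0$.

The first observation adapts a known principle to twisted coefficients. Rapid decay of the non-zero Fourier modes on three-dimensional solvmanifolds is used by Lin \cite[Section 1]{L}, who follows Brezin \cite{B}. Versions for other torus bundles appear in the work of Holt and Zhang \cite{HZ} and Holt \cite{H}. The closest precedent for our argument is Lin's proof \cite[Section 3]{L} that harmonic spinors on certain Solv $3$-manifolds are constant. He combines the decay with a conserved quadratic quantity and then reduces to a second order equation. Here the quadratic quantity is monotone, and no further reduction is needed.

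\section{Inoue surfaces}\label{S:def}

We recall the construction of \cite{I}. Note that $\alpha|\beta|^2=\det M=1$. Choose eigenvectors $(r_1,r_2,r_3)\in\R^3$ and $(s_1,s_2,s_3)\in\C^3$ of $M$ for the eigenvalues $\alpha$ and $\beta$. The three vectors $(r_j,s_j)$ generate a lattice $L\subset\R\times\C$, and we let $T=(\R\times\C)/L$. The linear map
\[
A(x,\zeta)=(\alpha x,\beta\zeta)
\]
acts on these generators by the matrix $M$, so that $A(L)=L$.

Let $\H$ be the upper half-plane, with coordinate $w=x+iy$, and put $t=\ln y$. The lattice $L$ acts on $\H\times\C$ by translations in $(x,\zeta)$, with quotient $\tilde X=\R\times T$. The map $(w,\zeta)\mapsto(\alpha w,\beta\zeta)$ descends to
\[
\gamma:\tilde X\to\tilde X,\qquad \gamma(t,x,\zeta)=(t+\ln\alpha,\,\alpha x,\,\beta\zeta),
\]
and the Inoue surface is the compact quotient $X=\tilde X/\langle\gamma\rangle$. It has $b_2(X)=0$. The function $f=t/\ln\alpha$ satisfies $f\circ\gamma=f+1$ and induces the projection $X\to\R/\Z$.

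The Tricerri metric \cite{Tr} is the $\gamma$-invariant Hermitian metric
\[
g\;=\;y^{-2}\,dw\otimes d\bar w\;+\;y\,d\zeta\otimes d\bar\zeta .
\]
Its fundamental form $\Omega$ satisfies $d\Omega=dt\wedge\Omega$. The canonical $\spinc$ structure has spinor bundles $\Sm^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $\Sm^-=\Lambda^{0,1}$. The operators $\D^{\pm}(X)$ are defined using the Levi-Civita connection of $g$ and the Chern connection on the determinant line bundle.

\section{Reduction to the Dirac--Dolbeault operator}

We use two standard facts. The first is the index theorem: the elliptic operator $\D^+_z$ has index $(c_1(X)^2-\operatorname{sign}X)/8$, which is zero because $b_2(X)=0$. Clifford multiplication by $df$ is skew-adjoint, so the adjoint of $\D^+_z$ is $\D^-_{1/\bar z}$. Therefore,
\begin{equation}\label{E:dual}
\dim\ker\D^+_z\;=\;\dim\ker\D^-_{1/\bar z}.
\end{equation}

The second is Gauduchon's formula \cite[page 283]{G}, used in the same way in \cite[Section 3]{RS}. On a Hermitian surface with $d\Omega=\theta\wedge\Omega$, it says that $\sqrt2\,(\bar\p\oplus\bar\p^*)=\D^-+\frac14\,\theta$ on $(0,1)$-forms, with $\theta$ acting by Clifford multiplication. In our case $\theta=dt=\ln\alpha\cdot df$, hence
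\[
\D^-_{1/\bar z}\;=\;\lambda^{-f}\circ\sqrt2\,(\bar\p\oplus\bar\p^*)\circ\lambda^{f},
\qquad\text{where}\quad \lambda=\alpha^{-1/4}\,\bar z .
\]
Elements of the kernel are smooth by elliptic regularity. Lifting them to $\tilde X$ and multiplying by $\lambda^f$ thus identifies $\ker\D^-_{1/\bar z}$ with the space of smooth $(0,1)$-forms $\omega$ on $\tilde X$ such that
\begin{equation}\label{E:problem}
\bar\p\omega=0,\qquad \bar\p^*\omega=0,\qquad \gamma^*\omega=\lambda\,\omega .
\end{equation}
By \eqref{E:dual}, the spectral points of $\D^+(X)$ are the numbers $z=\alpha^{1/4}\bar\lambda$ for which \eqref{E:problem} has a non-zero solution, and those of $\D^-(X)$ are the corresponding numbers $1/\bar z$. Since $1/\bar\beta=\alpha\beta$, Theorem \ref{T:main} amounts to showing that such a solution exists if and only if $\lambda=1$ or $\lambda=\bar\beta$.

\section{The periodic boundary value problem}

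Write $\omega=b\,d\bar\zeta+c\,y^{-1}d\bar w$, where $b$ and $c$ are smooth functions on $\tilde X$. Up to constant factors, the orthogonal forms $d\bar w$ and $d\bar\zeta$ have squared lengths $y^2$ and $y^{-1}$, and the volume density is $y^{-1}$. The equations $\bar\p\omega=0$ and $\bar\p^*\omega=0$ therefore read
\[
y\,\p_{\bar w}b=\p_{\bar\zeta}c\qquad\text{and}\qquad \p_wc+y^{-2}\,\p_\zeta b=0 .
\]
Substituting $2y\,\p_{\bar w}=e^t\p_x+i\p_t$ and $2y\,\p_w=e^t\p_x-i\p_t$, we obtain
\begin{equation}\label{E:pde}
\p_tb=ie^t\,\p_xb-2i\,\p_{\bar\zeta}c,\qquad
\p_tc=-ie^t\,\p_xc-2ie^{-t}\,\p_\zeta b .
\end{equation}
The map $\gamma$ fixes $y^{-1}d\bar w$ and multiplies $d\bar\zeta$ by $\bar\beta$, so the last condition in \eqref{E:problem} becomes
\begin{equation}\label{E:bdry}
b\circ\gamma=(\lambda/\bar\beta)\,b,\qquad c\circ\gamma=\lambda\,c .
\end{equation}

\section{Fourier analysis}

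The characters of $T$ are the functions $\chi(x,\zeta)=\exp\big(i(Px+\Re(\bar Q\zeta))\big)$, whose frequencies $(P,Q)$ range over a lattice $L^*\subset\R\times\C$. Fix a frequency and, for a smooth function $h$ on $\tilde X$, denote its Fourier coefficient by
\[
\hat h(t)=\int_T h(t,\cdot)\,\bar\chi ,
\]
the measure on $T$ having total mass one. Under $h\mapsto\hat h$, the operators $\p_x$, $2\p_\zeta$, and $2\p_{\bar\zeta}$ turn into multiplication by $iP$, $i\bar Q$, and $iQ$.

\begin{lemma}\label{L:PQ}
If $(P,Q)\in L^*$ is non-zero, then $P\ne0$ and $Q\ne0$.
\end{lemma}

\begin{proof}
For every $n\in\Z$, the character $\chi\circ A^n$ has the non-zero frequency $(\alpha^nP,\bar\beta^nQ)\in L^*$. These frequencies would tend to zero as $n\to+\infty$ if $P=0$, and as $n\to-\infty$ if $Q=0$. Both are impossible because $L^*$ is discrete.
\end{proof}

\begin{lemma}\label{L:decay}
Let $h$ be a smooth function on $\tilde X$ with $h\circ\gamma=\rho\,h$ for some $\rho\in\C^*$. Then, at any non-zero frequency, $\hat h(t)\to0$ as $t\to\pm\infty$.
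\end{lemma}

\begin{proof}
Write $|\rho|=\alpha^\kappa$ and fix an integer $N>2|\kappa|$. By the chain rule,
\[
(\p_x^Nh)\circ\gamma=\alpha^{-N}\rho\;\p_x^Nh
\qquad\text{and}\qquad
(\p_\zeta^Nh)\circ\gamma=\beta^{-N}\rho\;\p_\zeta^Nh .
\]
Since $|\beta|=\alpha^{-1/2}$, the functions $e^{-(\kappa-N)t}\,|\p_x^Nh|$ and $e^{-(\kappa+N/2)t}\,|\p_\zeta^Nh|$ are $\gamma$-invariant. They descend to the compact manifold $X$, and so are bounded by a constant $C$. Taking Fourier coefficients of $\p_x^Nh$ and $\p_\zeta^Nh$ gives
\[
|P|^N\,|\hat h(t)|\le C\,e^{(\kappa-N)t}
\qquad\text{and}\qquad
|Q/2|^N\,|\hat h(t)|\le C\,e^{(\kappa+N/2)t}.
\]
By Lemma \ref{L:PQ}, neither $P$ nor $Q$ vanishes. The first inequality now proves the claim as $t\to+\infty$, and the second as $t\to-\infty$.
\end{proof}

\section{Solving the boundary value problem}

\begin{proposition}\label{P:const}
For any $\lambda\in\C^*$, every smooth solution $(b,c)$ of \eqref{E:pde} and \eqref{E:bdry} is constant.
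\end{proposition}

\begin{proof}
Fix a non-zero frequency $(P,Q)$ and let $u=\hat b$ and $v=\hat c$. It follows from \eqref{E:pde} that
\[
u'=-Pe^t\,u+Q\,v,\qquad v'=Pe^t\,v+\bar Q\,e^{-t}\,u .
\]
Because $P$ is real, the terms containing it cancel when we differentiate $u\bar v$, leaving
\[
(u\bar v)'\;=\;Q\,\big(|v|^2+e^{-t}|u|^2\big).
\]
By \eqref{E:bdry} and Lemma \ref{L:decay}, the product $u\bar v$ tends to zero as $t\to\pm\infty$. Since $Q\neq 0$, integrating gives
\[
\int_{-\infty}^{\infty}\big(|v|^2+e^{-t}|u|^2\big)\,dt=0,
\]
and hence $u=v=0$. As this holds at all non-zero frequencies, $b$ and $c$ depend on $t$ alone. The equations \eqref{E:pde} then say that $\p_tb=\p_tc=0$.
\end{proof}

Conversely, any pair of constants $(b,c)$ solves \eqref{E:pde}. It satisfies \eqref{E:bdry} exactly when $(\lambda-\bar\beta)\,b=0$ and $(\lambda-1)\,c=0$. Thus \eqref{E:problem} has a non-zero solution if and only if $\lambda=1$ or $\lambda=\bar\beta$, the solutions being the multiples of $y^{-1}d\bar w$ and of $d\bar\zeta$, respectively. This proves Theorem \ref{T:main}.

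\end{document}
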